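\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{Horned spheres and wild Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Julia set of a uniformly quasiregular map can be a wildly embedded manifold. For every $n\geq 3$ we construct a uniformly quasiregular map of $\overline{\R^n}$ whose Julia set is a topological $(n-1)$-sphere that is locally flat at none of its points. The Fatou set consists of two completely invariant attracting basins, one of which is not simply connected. In the plane, two such basins are always separated by a quasicircle. Our main tool is a self-similar disk in $\R^3$ whose horns are clasped along a Whitehead link and become unclasped in the quotient by a half-turn.
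\end{abstract}

\maketitle

\section{Introduction}

If the Fatou set of a rational map consists of two completely invariant attracting basins, then its Julia set is a quasicircle and both basins are disks, see \cite[Section VI.2]{CG}. The most familiar examples are the polynomials $z^2+c$ with $c$ in the main cardioid. Even without any dynamics, the Schoenflies theorem says that every Jordan curve in $\overline{\R^2}$ can be straightened by an ambient homeomorphism. In $\overline{\R^3}$ this is no longer so: the horned sphere of Alexander \cite{Al} bounds a region which is not simply connected.

In this paper we ask whether such wildness can be produced by iteration. The natural setting is that of uniformly quasiregular (UQR) maps, which were introduced by Iwaniec and Martin \cite{IM} and play the role of rational maps in $\overline{\R^n}$. Fletcher and Martin \cite{FM2} raise the general question of which continua are Julia sets of UQR maps when $n\geq3$. The manifolds known to occur are $\overline{\R^n}$ itself, round spheres and quasispheres of codimension one \cite{May1,FMac}, disks of codimension one \cite{May2,FMac}, and line segments together with their quasiconformal images \cite{FM2}. All of these are tame, and so are the components of the Cantor sets of spheres in \cite{FM1}. It is shown in \cite{FM2} that a circle which is a Julia set would be locally flat either everywhere or nowhere, but no such circle is constructed there.

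Wild Julia sets have been found among Cantor sets. Fletcher and Wu \cite{FW} realized an Antoine's necklace as a Julia set in $\overline{\R^3}$, and Fletcher, Stoertz and Vellis \cite{FSV} realized Cantor sets of every genus. Wild spheres are also known to be limit sets of Kleinian groups acting on $\overline{\R^3}$, by work of Apanasov and Tetenov \cite{AT}. As far as we know, it has remained open whether a manifold which is a Julia set must be tame, and whether two completely invariant attracting basins which fill the Fatou set must be balls. Our main result answers both questions in the negative in every dimension $n\geq3$.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and $\eta>0$. There exists a UQR map $f:\overline{\R^n}\to\overline{\R^n}$ with the following properties.
\begin{enumerate}
\item The Julia set $J(f)$ is homeomorphic to $\Sph^{n-1}$, and its Hausdorff dimension lies between $n-1$ and $n-1+\eta$.
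\item The Fatou set has exactly two components $U^+$ and $U^-$. Each is completely invariant and is the basin of an attracting fixed point.
\item Every neighborhood of every point of $J(f)$ contains a loop in $U^+$ which is not null-homotopic in $U^+$.
\end{enumerate}
In particular, $U^+$ is not simply connected and $J(f)$ is locally flat at no point.
\end{theorem}

The set $J(f)$ is a relative of the snowspheres of Meyer \cite{Me1,Me2}. From that work we take the idea of repeatedly replacing the tiles of a surface by a polyhedral generator, of enclosing the tiles in double pyramids, and of folding the surface onto a doubled triangle. In \cite{Me2} the pyramids do not overlap, and the resulting sphere bounds a quasiball. Here certain pyramids have to overlap so that horns can be clasped. A different extension problem is treated by Meyer and M\"unch \cite{MM}, who extend certain rational maps to UQR maps on a neighborhood of a round sphere.

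The main difficulty is to extend the folding map to the surrounding space, because clasped handles must be sent to a handle which is not clasped with anything. We undo the clasp by passing to the quotient under a half-turn. This device goes back to Heinonen and Rickman \cite{HR}, and it was used for Cantor Julia sets in \cite{FW} and \cite[Section 5]{FSV}. A new constraint in our setting is that the map is prescribed on an entire surface, which the half-turn has to preserve without exchanging its sides. The two-bridge symmetry of the Whitehead link, together with the vanishing of its linking number, allows us to meet this constraint. The resulting map needs no extension theorem for branched coverings, which are the usual reason that such constructions are confined to low dimensions, and we pass to $n\geq4$ by taking a product. Near the two fixed points we use a conformal trap, as in \cite{IM,Mar}.

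The layout of the paper is as follows. Section \ref{sec:prelims} collects background on UQR maps and PL topology. In Section \ref{sec:construction} we build a self-similar disk $A\subset\R^3$, and in Section \ref{sec:wild} we prove the statement which makes it wild. In Section \ref{sec:julia} we construct the map $f$ and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelims}

We write $\overline{\R^n}=\R^n\cup\{\infty\}$ and give it the spherical metric.

\subsection{Uniformly quasiregular mappings}

A continuous map $f$ of class $W^{1,n}_{\rm loc}$ is \emph{$K$-quasiregular} if its Jacobian satisfies
\[ K^{-1}|f'(x)|^n\leq J_f(x)\leq K\min_{|h|=1}|f'(x)h|^n \qquad\text{for a.e. } x.\]
We refer to \cite{Ri} for the general theory. A non-injective, non-constant self-map of $\overline{\R^n}$ is \emph{uniformly quasiregular} if all of its iterates are $K$-quasiregular for a single $K$. Its Fatou set is the largest open set on which the iterates form a normal family, and $J(f)$ is the complement.

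A PL map between compact oriented PL $n$-manifolds will be called \emph{positive} if, for some triangulation, it is an orientation-preserving affine embedding on each $n$-simplex. Compositions of positive maps are positive.

\begin{lemma}\label{lem:uqr}
Let $M$ be a PL $n$-sphere with a Euclidean metric on each $n$-simplex of a triangulation, and let $f:M\to M$ be positive and non-injective. Suppose that the derivative of $f$ is conformal almost everywhere outside a set $\mathcal N$, and that every orbit visits $\mathcal N$ at most three times. Then $f$ is bi-Lipschitz conjugate to a UQR map of $\overline{\R^n}$.
\end{lemma}

\begin{proof}
Map $M$ by a PL homeomorphism onto the boundary of an $(n+1)$-simplex and project radially. This gives a bi-Lipschitz homeomorphism $\Psi:M\to\overline{\R^n}$. The iterates of $\Psi\circ f\circ\Psi^{-1}$ are Lipschitz and have positive Jacobian almost everywhere. Since $f$ pulls null sets back to null sets, the chain rule applies almost everywhere. If $K_0$ bounds the dilatation of $f$ on each simplex and $K_1$ bounds that of $\Psi^{\pm1}$, then every iterate is $K_1^2K_0^3$-quasiregular.
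\end{proof}

\subsection{PL topology and wild spheres}

A topological $(n-1)$-sphere $J\subset\overline{\R^n}$ is \emph{locally flat} at $x\in J$ if $x$ has a neighborhood $O$ such that $(O,O\cap J)$ is homeomorphic to $(\R^n,\R^{n-1})$. We will use the following standard facts, for which see \cite{Mo,RS} for (T1)--(T3), \cite[Chapter 4]{He} for (T4), and \cite[Section 25]{Da} for (T5).

\begin{itemize}
\item[(T1)] A properly embedded PL disk divides a PL $3$-ball into two PL $3$-balls.
\item[(T2)] A PL homeomorphism between the boundaries of two PL balls extends, by coning, to a PL homeomorphism of the balls.
\item[(T3)] (Disk theorem.) Two orientation-preserving PL embeddings of an $n$-ball into the interior of a connected oriented PL $n$-manifold differ by a PL homeomorphism of the manifold which is the identity on the boundary.
\item[(T4)] (Loop theorem.) If a boundary component of a $3$-manifold is not $\pi_1$-injective, then an essential simple closed curve on it bounds a properly embedded disk.
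\item[(T5)] (Moore's theorem.) If a continuous surjection from $\Sph^2$ onto a Hausdorff space is non-constant, and all of its fibers are continua with connected complement, then the image is homeomorphic to $\Sph^2$.
\end{itemize}

We also recall that the two-bridge link with fraction $8/3$ is the Whitehead link. It has linking number zero and it is not split, that is, its components do not lie in disjoint balls; see \cite[Chapter 12]{BZ}.

\section{Construction of a self-similar horned disk}\label{sec:construction}

Points of $\R^3$ are written $(x,t)$ with $x=(x_1,x_2)$, and we identify $\R^2$ with $\R^2\times\{0\}$. The $t$-direction is called vertical.

\subsection{Chambers and fingers}\label{sec:fingers}

Let $\Delta$ be the triangle with vertices $(0,0)$, $(\frac12,0)$ and $(\frac12,\frac12)$. The reflections in its sides generate the full symmetry group $W$ of the lattice $\Z^2$. For $N\in\N$, the triangle $N\Delta$ is a union of $N^2$ images of $\Delta$ under $W$.

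\begin{definition}
A triangulated surface in $\R^3$ with a chosen positive side is \emph{chambered} if each of its triangles $\sigma$, called a \emph{chamber}, comes with an isometry $\phi_\sigma$ of $\R^3$ which takes $\Delta$ onto $\sigma$ and the upward normal to the positive normal, in such a way that $\phi_\sigma^{-1}=\phi_\tau^{-1}$ on $\sigma\cap\tau$.
\end{definition}

The plane is chambered by the elements of $W$, acting trivially on $t$. The barycentric subdivision cuts a unit square into eight chambers, where the three vertices of $\Delta$ correspond, in the order listed, to a corner, the midpoint of a side, and the center. An equilateral triangle with unit sides can be replaced by a \emph{cap}, the three lateral faces of the pyramid over it with lateral edges of length $1/\sqrt2$. A cap consists of six chambers, with the apex in the role of the center. Squares and caps which meet edge to edge therefore form a chambered surface.

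A \emph{block} is a unit cube or a \emph{chevron}. The latter is a copy of
\[ \bigl\{(x_1,x_2,t): 0\leq x_1\leq\sqrt3,\ \ 0\leq x_2\leq 1,\ \ 0\leq t-\tfrac1{\sqrt3}\min\{x_1,\sqrt3-x_1\}\leq 1\bigr\},\]
obtained by a translation and possibly a quarter-turn about a vertical line. The boundary of a chevron consists of six unit squares and eight equilateral triangles with unit sides. Its two ends are aligned unit squares at distance $\sqrt3$. Thus it can replace a cube in a horizontal row, at the cost of an irrational change in length.

A \emph{finger} is a solid in the upper half-space made of a sequence of rows of blocks, parallel to the coordinate axes, subject to the following rules.
\begin{itemize}
\item The first row is vertical and stands on a lattice square of $\R^2$, called the \emph{base}. All other rows are at distance at least $2$ from $\R^2$.
\item Consecutive rows are perpendicular and share an end cube. Non-consecutive rows are at distance at least $2$ from each other.
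\item Every row begins and ends with at least five cubes, chevrons occur only in horizontal rows, and any two chevrons are separated by at least five cubes.
\end{itemize}
To \emph{attach} a finger to the plane, we replace its base by the rest of its boundary, and replace each equilateral triangle by a cap pointing out of the finger. The result is a chambered surface, with positive side upward and outward.

Among all surfaces obtained by attaching one finger, the pairs of chambers at distance less than $1$ fall into finitely many congruence classes. Hence we can fix $s\in(0,\frac1{10})$ so small that the double pyramid
\[ \Omega=\{(x,t):x\in\Delta,\ |t|\leq s\dist(x,\partial\Delta)\}\]
satisfies
\begin{equation}\label{eq:pyr}
\phi_\sigma(\Omega)\cap\phi_\tau(\Omega)=\sigma\cap\tau
\end{equation}
for any two distinct chambers of any such surface. For $h>0$ put $\Omega_h=\Omega\cap\{|t|\leq h\}$.

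\subsection{A symmetric clasp}\label{sec:clasp}

As $\sqrt3$ is irrational, we may fix $a\in\N$ such that
\[ \gamma:=\lceil a\sqrt3\,\rceil-a\sqrt3\in(0,s/100).\]
Set
\[ \delta=\gamma/2,\qquad \epsilon=\gamma/20,\qquad p=(p_1,p_2)=(2-\sqrt3,\tfrac18).\]
Then $p\in\Delta$ and $\dist(p,\partial\Delta)>\frac1{10}$. Consequently the cube
\[ S=(p,\gamma)+[-\epsilon,\epsilon]^3\]
lies in the interior of $\Omega$. It is invariant under the two commuting half-turns
\[ j(x_1,x_2,t)=(2p_1-x_1,x_2,2\gamma-t),\qquad \nu(x,t)=(2p-x,t).\]
The axis of $j$ is horizontal and that of $\nu$ is vertical. Let $I_0$ be the segment in the bottom face of $S$ with endpoints $(p_1\pm\frac\epsilon2,p_2,\gamma-\epsilon)$. Let $\alpha^\flat$ be the union of the other three sides of the vertical rectangle with base $I_0$ and height $\epsilon/2$. We write $q_S:S\to S/j$ for the quotient map, noting that $S/j$ is a PL ball.

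\begin{lemma}\label{lem:clasp}
There exist a thin tube $V^\flat\subset S\cap\{t<\gamma-\frac\epsilon4\}$ with square cross-section and core $\alpha^\flat$, and PL homeomorphisms $g$ of $S$ and $\bar g$ of $S/j$, each equal to the identity on the boundary, such that $V=g(V^\flat)$ and $\alpha=g(\alpha^\flat)$ satisfy the following.
\begin{enumerate}
\item We have $\bar g\circ q_S=q_S\circ g$ on $V^\flat$, and $V\cap j(V)=\emptyset$.
\item The arc $\alpha$ is invariant under $\nu$.
\item The curves $\alpha\cup I_0$ and $j(\alpha\cup I_0)$ form a Whitehead link.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the pillowcase, that is, the quotient of $\R^2$ by the maps $z\mapsto\pm z+v$ with $v\in2\Z^2$. The translations by $\Z^2$ induce on it a Klein four-group of half-turns. We identify $\partial S$ with the pillowcase by a PL homeomorphism under which this group becomes $\langle j,\nu\rangle$, and the two edges of slope $0$ become $I_0$ and $j(I_0)$. The matrix
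\[ \begin{pmatrix}3&4\\8&11\end{pmatrix}\]
has determinant $1$ and is congruent to the identity modulo $2$. It therefore induces an orientation-preserving PL homeomorphism of $\partial S$ which fixes the four corners, commutes with $j$ and $\nu$, and takes slope $0$ to slope $8/3$. Let $\theta:S\to S$ be its cone from the center of $S$, and put $\alpha=\theta(\alpha^\flat)$.

The arc $\alpha$ is unknotted in $S$ and invariant under $\nu$. Moreover, $\alpha\cup j(\alpha)$ is the rational tangle of slope $8/3$. Closing it with the arcs $I_0$ and $j(I_0)$ of slope $0$ gives the two-bridge link with fraction $8/3$. Thus $\alpha$ has properties (ii) and (iii), and it remains to find $g$ and $\bar g$.

The arc $q_S(\alpha^\flat)$ is unknotted in $S/j$, because $q_S$ embeds the rectangle which defines $\alpha^\flat$. Since $\theta$ descends to $S/j$, the arc $q_S(\alpha)$ is also unknotted, and it has the same endpoints. So there is a PL homeomorphism $\bar g$ of $S/j$, equal to the identity on the boundary, which takes $q_S(\alpha^\flat)$ onto $q_S(\alpha)$. Choose $V^\flat$ so thin that $\bar g(q_S(V^\flat))$ misses the image of the axis of $j$. Then $\bar g\circ q_S|V^\flat$ lifts to a PL embedding $e:V^\flat\to S$ with $e(\alpha^\flat)=\alpha$. It is the identity on the two end disks of $V^\flat$, and its image is disjoint from its own image under $j$.

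We claim that $e$ extends to a PL homeomorphism $g$ of $S$ which is the identity on $\partial S$. As $\alpha$ is unknotted, uniqueness of regular neighborhoods gives such a homeomorphism $g_0$ with $g_0(\alpha^\flat)=\alpha$ and $g_0(V^\flat)=e(V^\flat)$. On the lateral annulus of $V^\flat$, the map $g_0^{-1}\circ e$ is isotopic relative to the boundary to some power $k$ of a Dehn twist. If $k=0$, we can absorb the isotopy in a collar outside $V^\flat$, and the claim follows.

To compute $k$, let $c^\flat=\alpha^\flat\cup I_0$. Let $c_1^\flat$ be a parallel copy of $c^\flat$, translated slightly in the $x_2$-direction so as to run along the lateral annulus of $V^\flat$ and the bottom face of $S$. Let $c$ and $c_1$ be the images of these curves under $e$, extended by the identity on the bottom face. Since $\lk(c^\flat,c_1^\flat)=0$, we have $k=\pm\lk(c,c_1)$. Computing linking numbers in $\R^3/j\cong\R^3$ and lifting them, we obtain
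\begin{align*}
\lk(c,c_1)+\lk(c,jc_1)&=\lk(q_Sc,q_Sc_1)=\lk(q_Sc^\flat,q_Sc_1^\flat)\\
&=\lk(c^\flat,c_1^\flat)+\lk(c^\flat,jc_1^\flat)=0 .
\end{align*}
Here the second equality holds because $\bar g$ extends by the identity to $\R^3/j$. Finally, $\lk(c,jc_1)=\lk(c,jc)=0$ by (iii). Hence $k=0$.
\end{proof}

Extend $g$ by the identity outside $S$. Prolong the two ends of $V$ vertically downward to the level $t=-\delta$ by two square \emph{legs}, and call the resulting solid cylinder $Z$. Let $\kappa$ be its core, obtained by prolonging $\alpha$ in the same way, and let $I$ be the segment joining the endpoints of $\kappa$. We define
\[ P=\Omega_\delta\cup Z,\qquad P^\flat=g^{-1}(P),\qquad \Omega'=\Omega_{\gamma-\epsilon/4}.\]
Thus $P$ is a truncated double pyramid with one handle, and
\[ \Delta\subset P\subset P^\flat\cup S\subset\Omega,\qquad P^\flat\subset\Omega'.\]

\subsection{The generator}\label{sec:generator}

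We now run two symmetric fingers through a large copy of $Z$, one from each leg.

The arc $\kappa$ is reversed by $\nu$, so it meets the axis of $\nu$ in exactly one point. Choose a rational point $p'$ with $|p'-p|<\epsilon/2$, so close to $p$ that the translate of $\kappa\cap\{t\geq0\}$ by $p'-p$ still lies in $\inte Z$. Let $\nu'$ be the half-turn about the vertical line through $p'$. Starting from one half of this translated arc, we obtain a polygonal arc $\lambda$, with rational vertices and with segments parallel to the axes, such that:
\begin{itemize}
\item $\lambda\cup\nu'(\lambda)\subset\inte Z$, and $\lambda$ and $\nu'(\lambda)$ start on $\R^2$ in different legs;
\item $\lambda$ starts with a vertical segment and otherwise lies in $\{t>0\}$;
\item $\lambda$ ends on the axis of $\nu'$, and this endpoint is the only point of $\lambda\cap\nu'(\lambda)$;
\item the last two segments of $\lambda$ point in the positive $x_2$-direction and the positive $x_1$-direction, in that order.
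\end{itemize}
Indeed, in a small cylinder about the endpoint we turn the two halves together around the axis until they end as required. Away from the endpoint the halves are a positive distance apart, and any close staircase approximation will do.

Let $N$ be a large multiple of all the denominators involved. Put $o=Np'\in\Z^2$, and let $\iota\in W$ be the half-turn about the vertical line through $o$. For the moment, use coordinates with $o$ as the origin. The last two segments of $N\lambda$ then run from $(-L_1,-L_2,L_3)$ to $(-L_1,0,L_3)$ to $(0,0,L_3)$, for some large positive integers $L_i$.

Define a finger $F$ as follows. Along all earlier segments use the cubes $v+[0,1]^3$ with $v\in N\lambda\cap\Z^3$. Along the next to last segment use a row with exactly one chevron, ending in the cube
\[ [-L_1,1-L_1]\times[-p_1,1-p_1]\times[L_3,L_3+1].\]
This is possible since $-p_1\equiv\sqrt3$ modulo $1$. Along the last segment use a row with exactly $a$ chevrons, ending in the square
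\[ T=\{-\gamma\}\times[-p_1,1-p_1]\times[L_3,L_3+1].\]
This is possible since $-\gamma\equiv a\sqrt3$ modulo $1$. For large $N$, the solids $F$ and $\iota(F)$ are disjoint fingers, and their tips $T$ and $\iota(T)$ face each other across a gap of width $2\gamma$.

Let $G$ be the chambered disk obtained by attaching $F$ and $\iota(F)$ to $N\Delta$. We call a chamber of $G$ \emph{flat} if it lies in $\R^2$. Put
\[ Q=o+\bigl[-\lceil2\epsilon N\rceil,\lceil2\epsilon N\rceil\bigr]^2,\qquad C=Q\times[-N,N],\qquad D=G\cap C .\]
Both fingers lie in the interior of $C$. So $D$ is a disk with boundary $\partial Q$, the half-turn $\iota$ acts on $D$ with the single fixed point $o$, and $\phi_{\iota\sigma}=\iota\circ\phi_\sigma$ for the chambers of $D$.

\begin{lemma}\label{lem:gen}
If $N$ is large, then the following hold.
\begin{enumerate}
\item If $\sigma$ is flat, then $\phi_\sigma(\Omega)\subset N\Omega_\delta\cap\{|t|\leq1\}$. Otherwise $\phi_\sigma(\Omega)\subset\inte(NZ)$. Moreover, $Q\times[-2,2]\subset\inte(N\Omega_\delta)$.
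\item For distinct chambers we have $\phi_\sigma(\Omega')\cap\phi_\tau(\Omega')=\sigma\cap\tau$.
\item There are two pairs $\{\sigma,\iota\sigma\}$ with $\sigma\subset T$, which we call \emph{special}, such that $\phi_\sigma^{-1}\circ\iota\circ\phi_\sigma=j$. In particular, $\phi_\sigma(S)=\phi_{\iota\sigma}(S)$ for these pairs. For every other pair of distinct chambers, $\phi_\sigma(S)\cap\phi_\tau(P^\flat\cup S)=\emptyset$.
\item For distinct chambers we have $\phi_\sigma(P)\cap\phi_\tau(P)=\sigma\cap\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $N\delta>2$. If $\sigma$ is flat and $x\in\sigma$, then $\dist(x,\partial\sigma)\leq\dist(x,\partial(N\Delta))$, which gives the first assertion of (i). The double pyramids over the other chambers lie within a bounded distance of $N(\lambda\cup\nu'\lambda)$, whose distance from $\partial(NZ)$ grows linearly in $N$. This gives the second assertion. The third holds because $s\dist(x,\partial\Delta)>5\gamma$ for $x\in Q/N$.

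By \eqref{eq:pyr}, to prove (ii) and (iii) it is enough to consider a chamber $\sigma$ on $F$ and a chamber $\tau$ on $\iota(F)$. For large $N$, their double pyramids can meet only if both chambers lie on the last cubes. We continue to use coordinates centered at $o$. The double pyramids over the side faces of these two cubes lie in $\{x_1\leq-\gamma\}$ and $\{x_1\geq\gamma\}$, respectively. The copies of $\Omega'$ over $T$ and $\iota(T)$ lie in $\{x_1<0\}$ and $\{x_1>0\}$, respectively. This proves (ii).

The eight cubes $\phi_\sigma(S)$ with $\sigma\subset T$ have their centers on the plane $\{x_1=0\}$. The $x_2$-coordinates of these centers are obtained by adding $-p_1$ to $p_1$, $1-p_1$, $p_2$ and $1-p_2$, so they are
\[ 0,\qquad 2\sqrt3-3,\qquad \sqrt3-\tfrac{15}8,\qquad \sqrt3-\tfrac98,\]
and each value occurs twice. Over $\iota(T)$ the signs are reversed. Apart from the coincidence at $0$, any number from the first list differs from any number from the second by more than $\frac1{10}$. The two centers with $x_2=0$ lie on the axis of $\iota$, at heights $L_3+\frac18$ and $L_3+\frac78$. For the corresponding chambers, $\phi_\sigma$ takes the axis of $j$ to the axis of $\iota$, and these chambers give the special pairs. Now $P^\flat\cup S$ is the union of $\Omega_\delta$ and a set which projects to within $2\epsilon$ of $p$. The copies of $\Omega_\delta$ over the two tips lie in $\{|x_1|\geq\gamma/2\}$, while the cubes lie in $\{|x_1|\leq\epsilon\}$. This proves (iii).

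Finally, $P\setminus S\subset P^\flat\subset\Omega'$ and $P\cap S=V$. So (iv) follows from (ii), (iii) and the fact that $V\cap j(V)=\emptyset$.
\end{proof}

\subsection{A self-similar disk}\label{sec:disk}

For each chamber $\sigma$ of $G$ let $\psi_\sigma=N^{-1}\phi_\sigma$. By Lemma \ref{lem:gen}(i), these similarities map $P$ into itself. For a word $u=\sigma_1\cdots\sigma_k$ of length $|u|=k$, write
\[ \psi_u=\psi_{\sigma_1}\circ\cdots\circ\psi_{\sigma_k},\qquad P_u=\psi_u(P),\qquad \Delta_u=\psi_u(\Delta).\]
We define
\begin{equation}\label{eq:A}
A=\bigcap_{k=1}^\infty\ \bigcup_{|u|=k}P_u .
\end{equation}

\begin{lemma}\label{lem:disk}
The set $A$ is a closed topological disk with boundary $\partial\Delta$, and it meets $\partial\Delta\times\R$ only in this boundary. Its Hausdorff dimension is greater than $2$ and tends to $2$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We have $P\cap(\partial\Delta\times\R)=\partial\Delta$, and $\phi_\sigma(P)$ meets $\partial(N\Delta)$ only in $\sigma\cap\partial(N\Delta)$. Induction and Lemma \ref{lem:gen}(iv) then give
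\begin{equation}\label{eq:meet}
P_u\cap P_v=\Delta_u\cap\Delta_v\qquad\text{for distinct words $u,v$ of equal length.}
\end{equation}
Since $\phi_\sigma^{-1}=\phi_\tau^{-1}$ on $\sigma\cap\tau$, adjacent triangles subdivide their common edge in the same way. Hence the triangles $\Delta_u$ with $|u|=k$ form a simplicial complex $G_k$.

Choose a PL homeomorphism $h:\Delta\to G_1$ which is the identity on $\partial\Delta$. By \eqref{eq:meet}, the maps $\psi_u\circ h\circ\psi_u^{-1}$ on $\Delta_u$, for $|u|=k$, fit together to a homeomorphism $G_k\to G_{k+1}$. It moves points by at most $N^{-k}\diam P$. Composing these, we get homeomorphisms $h_k:\Delta\to G_k$ which converge uniformly to a surjection $h_\infty:\Delta\to A$. This map is the identity on $\partial\Delta$, and it takes $h_k^{-1}(\Delta_u)$ into $P_u$ when $|u|=k$.

For $z\in A$, let $\St_k(z)$ be the union of those $\Delta_u$ with $|u|=k$ and $z\in P_u$. By \eqref{eq:meet}, this is either a single triangle or the union of all triangles of $G_k$ which contain $z$. In both cases it is a disk. The disks $h_k^{-1}(\St_k(z))$ decrease with $k$. Since $\diam P_u\to0$ as $|u|\to\infty$, their intersection is $h_\infty^{-1}(z)$. So each fiber is a continuum which does not separate the plane.

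Extend $h_\infty$ by the identity to $\overline{\R^2}$. By (T5), the image $A\cup(\overline{\R^2}\setminus\Delta)$ is a $2$-sphere. In this sphere $\partial\Delta$ is a Jordan curve, and $\overline{\R^2}\setminus\Delta$ is one of its two sides. By the Schoenflies theorem, $A$ is a disk with boundary $\partial\Delta$.

The number $m$ of chambers of $G$ satisfies $N^2<m\leq N^2+c_0N$, with $c_0$ independent of $N$. The maps $\psi_\sigma$ satisfy the open set condition with the open set $\inte P$. Hence $\dim_HA=\log m/\log N$, see \cite[Chapter 9]{Fa}.
\end{proof}

\section{Proving the disk is wild}\label{sec:wild}

Fix a special chamber $\sigma_0\subset T$ and put $\sigma_1=\iota\sigma_0$. In this section, $w$ denotes a word in the two letters $\sigma_0$ and $\sigma_1$, and the empty word corresponds to the identity map. The sets $P_{\sigma_0}$ and $P_{\sigma_1}$ are disjoint and lie in $\inte Z$.

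We need a meridian above the disk $A$ and a tree-like set below it. Let $\mu$ be the boundary of the horizontal cross-section of one leg of $Z$ at height $t=\frac34\gamma$.

Next, consider an arc in $NZ$ which starts on the bottom of a leg, rises vertically through the center of the base of $F$, follows the middle of $F$ to its last cube, and ends at $\phi_{\sigma_0}(p,-\delta)$. This endpoint is the midpoint of $\phi_{\sigma_0}(I)$. On the negative side of a chamber $\sigma$, the set $\phi_\sigma(P)$ has depth only $\delta$. We can therefore choose the arc to meet $\bigcup_\sigma\phi_\sigma(P)$ only at its endpoint, and to lie in $\inte(NZ)$ apart from its initial point. Its image under $\iota$ has the same properties and starts in the other leg. Scale both arcs by $1/N$ and call them the \emph{stems}. Let $Y\subset P$ be the union of $I$, the two end disks of $Z$, and the two stems.

\begin{lemma}\label{lem:sides}
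Each point of $\mu$ can be joined to $\Delta\times\{1\}$, and each point of $Y$ can be joined to $\Delta\times\{-1\}$, by a path in $(\Delta\times[-1,1])\setminus A$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen}(i), all the sets $P_\sigma$ lie in $\{|t|<\delta\}\cup\inte Z$. So they miss $\mu$, $I$ and the end disks of $Z$. In particular $A\cap I=\emptyset$. The stems meet the sets $P_\sigma$ only in $\psi_{\sigma_i}(I)$, which misses $A\cap P_{\sigma_i}=\psi_{\sigma_i}(A)$. Thus $\mu$ and $Y$ are path connected and miss $A$. From a suitable point of $\mu$ we can move in the $x_2$-direction until we are no longer under $S$, and then straight up, without meeting $P$ again. From $I$ we move straight down.
\end{proof}

The next proposition is proved by the classical argument for Alexander's sphere, compare \cite{BF}, with the Whitehead link in place of the Hopf link.

\begin{proposition}\label{prop:wild}
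The loop $\mu$ is not null-homotopic in $\R^3\setminus\bigl(A\cup\bigcup_w\psi_w(Y)\bigr)$.
\end{proposition}

\begin{proof}
For $k\geq0$ define the compact polyhedron
\[ X_k=\bigcup_{|w|<k}\psi_w(Y)\ \cup\bigcup_{|w|=k}\psi_w(Z\cup I).\]
Then $X_{k+1}\subset X_k$, and the two sets agree outside the disjoint cylinders $Z_w=\psi_w(Z)$ with $|w|=k$. Let $\Lambda_w$ be the open lateral annulus of $Z_w$. It is a properly embedded two-sided surface in $\R^3\setminus X_{k+1}$. Cutting along all these annuli leaves $\R^3\setminus X_k$ on the outside and the manifolds $Z_w\setminus X_{k+1}$ on the inside. We show that each $\Lambda_w$ is $\pi_1$-injective on both sides.

On the outside this holds because the core of $\Lambda_w$ has linking number $\pm1$ with the closed curve $\psi_w(\kappa\cup I)\subset X_k$.

Suppose it fails on the inside. By (T4), there is a properly embedded disk in $Z_w\setminus X_{k+1}$ whose boundary is essential in $\Lambda_w$. By (T1), it divides $Z_w$ into two balls, each containing one end disk of $Z_w$. For $i=0,1$, the curve $\psi_{w\sigma_i}(\kappa\cup I)$ lies in $X_{k+1}\cap Z_w$ and is joined there by a stem to one of the end disks, a different one for each $i$. So these two curves form a split link. However, by Lemma \ref{lem:gen}(iii), this link is similar to
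\[ (\kappa\cup I)\cup j(\kappa\cup I).\]
Sliding $I$ up along the legs to $I_0$, and doing the same for $j(I)$, turns it into the Whitehead link of Lemma \ref{lem:clasp}(iii). This is a contradiction.

By van Kampen's theorem, $\pi_1(\R^3\setminus X_k)\to\pi_1(\R^3\setminus X_{k+1})$ is injective for every $k$. The loop $\mu$, pushed slightly off $Z$, is non-trivial in $\R^3\setminus X_0$. Therefore $\mu$ is non-trivial in $\R^3\setminus X_k$ for all $k\geq1$.

Now suppose that $\mu$ bounds a singular disk which misses $A$ and all the sets $\psi_w(Y)$. By compactness, this disk is at a positive distance from $A$. Each $P_w$ meets $A$ and has diameter $N^{-|w|}\diam P$. So the disk misses $X_k$ for large $k$, which is impossible.
\end{proof}

\section{A horned Julia set}\label{sec:julia}

We first extend the maps $\phi_\sigma^{-1}$ to a three-dimensional slab. We then use this extension to build the map of Theorem \ref{thm:main}.

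\subsection{A basic covering map}

Let $W^+$ be the orientation-preserving subgroup of $W$. The quotient $\Sigma_2=\R^2/W^+$ is a flat $2$-sphere with three cone points, namely the double of $\Delta$ along its boundary. Let $\pi:\R^2\times\R\to\Sigma_2\times\R$ be the quotient map, and let $\pr:\Sigma_2\times\R\to\Delta\times\R$ fold the two copies of $\Delta$ together.

Orient $G$ by its positive side. Define $\beta:G\to\Sigma_2$ by sending each chamber $\sigma$ via $\phi_\sigma^{-1}$ onto that copy of $\Delta$ for which orientation is preserved. This is a positive PL map. It agrees with $\pi$ on the flat chambers, and $\beta\circ\iota=\beta$ on $D$.

\begin{proposition}\label{prop:cover}
There exists a positive PL map
\[ \Phi:N\Delta\times[-N,N]\to\Sigma_2\times[-N,N]\]
which takes the top to the top and the bottom to the bottom, and satisfies the following.
\begin{enumerate}
\item We have $\Phi=\pi$ outside $\inte Q\times[-N,N]$.
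\item For each chamber $\sigma$, we have $\pr\circ\Phi=\phi_\sigma^{-1}$ on $\phi_\sigma(P)$.
\item We have $(\pr\circ\Phi)^{-1}(P)=\bigcup_\sigma\phi_\sigma(P)$.
\item The set $C\setminus NP$ is mapped into $\{|t|>2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar C=C/\iota$ and $\bar D=D/\iota$, and let $q:C\to\bar C$ be the quotient map. Then $\bar C$ is a PL ball and $\bar D$ is a properly embedded disk in it. We compare $\bar C$ with the abstract product $\bar D\times[-N,N]$. For a chamber $\sigma$ of $D$ and $X\subset\Omega$, put
\[ X^\sigma=\{(q\phi_\sigma(x),t):(x,t)\in X\}\subset\bar D\times[-N,N],\]
and let $e_\sigma:\Omega^\sigma\to\bar C$ be given by $e_\sigma(q\phi_\sigma(x),t)=q\phi_\sigma(x,t)$. Both $X^\sigma$ and $e_\sigma$ depend only on the pair $\{\sigma,\iota\sigma\}$. Let
\[ O=q\bigl(C\cap\inte(NP)\cap\iota(\inte(NP))\bigr).\]
By Lemma \ref{lem:gen}(i), this open subset of $\bar C$ contains all the sets $q\phi_\sigma(\Omega)$ with $\sigma\subset D$, as well as $q(\partial Q\times[-2,2])$.

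We will construct, in three steps, an orientation-preserving PL homeomorphism $E:\bar D\times[-N,N]\to\bar C$ such that
\begin{itemize}
\item[(a)] $E$ is the identity on $\partial\bar D\times[-N,N]$, and takes top to top and bottom to bottom;
\item[(b)] $E(\bar D\times[-2,2])\subset O$;
\item[(c)] $E=e_\sigma$ on $P^\sigma$ for every chamber $\sigma$ of $D$.
\end{itemize}

\emph{Step 1: straightening the fingers.} By Lemma \ref{lem:gen}(ii), the maps $e_\sigma$ together define a PL embedding of $\bigcup_\sigma(\Omega')^\sigma$. This union has the form $\{|t|\leq\omega\}$, where $\omega$ is a PL function on $\bar D$ with $0\leq\omega<1$ which vanishes on all edges.

By (T1), $\bar D$ divides $\bar C$ into an upper and a lower ball. The positive halves of the sets $q\phi_\sigma(\Omega')$ are balls inside the upper one. Each meets its boundary in a single triangle, and they are disjoint away from $\bar D$. Removing them one at a time and applying (T1), we are left with a ball. The same holds below $\bar D$. The regions $\{t\geq\omega\}$ and $\{t\leq-\omega\}$ in the product are also balls.

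Extend the embedding by the identity on $\partial\bar D\times[-N,N]$. On the top and bottom, extend it by a PL homeomorphism $\bar D\to Q/\iota$ which fixes the boundary. By (T2), we obtain a PL homeomorphism $E_0:\bar D\times[-N,N]\to\bar C$ which satisfies (a) and equals $e_\sigma$ on each $(\Omega')^\sigma$.

\emph{Step 2: arranging} (b). The open set $E_0^{-1}(O)$ contains $\{|t|\leq\omega\}$ and $\partial\bar D\times[-2,2]$. So it contains $\{|t|\leq\omega_1\}$ for some PL function $\omega_1$ on $\bar D$ with $\omega<\omega_1\leq2$ and $\omega_1=2$ on $\partial\bar D$. The regions between the graphs of these functions are balls. Hence, by (T2), there is a PL homeomorphism of $\bar D\times[-N,N]$ which fixes the boundary and $\{|t|\leq\omega\}$ pointwise, and takes $\{|t|\leq2\}$ onto $\{|t|\leq\omega_1\}$. After precomposing with it, we may assume that $E_0$ also satisfies (b).

\emph{Step 3: inserting the clasps.} Choose one chamber $\sigma$ from each pair $\{\sigma,\iota\sigma\}$ in $D$. Let $g_\sigma$ be the homeomorphism of the product which is the copy of $g$ on the cube $S^\sigma$ and the identity elsewhere. Define a homeomorphism $\bar g_\sigma$ of $\bar C$, supported in $q\phi_\sigma(S)$, as follows.
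\begin{itemize}
\item If the pair is not special, then $q\circ\phi_\sigma$ is injective on $S$, and $\bar g_\sigma$ is the copy of $g$.
\item If the pair is special, then $q\circ\phi_\sigma$ identifies $S/j$ with $q\phi_\sigma(S)$, and $\bar g_\sigma$ is the copy of $\bar g$.
\end{itemize}
In both cases
\[ \bar g_\sigma\circ q\circ\phi_\sigma=q\circ\phi_\sigma\circ g\qquad\text{on }P^\flat ,\]
where in the special case we use Lemma \ref{lem:clasp}(i). By Lemma \ref{lem:gen}(iii), the maps $\bar g_\sigma$ have disjoint supports, and $\bar g_\sigma$ fixes $q\phi_\tau(P^\flat)$ pointwise for $\tau\notin\{\sigma,\iota\sigma\}$. Set
\[ E=\Bigl(\prod_\sigma\bar g_\sigma\Bigr)\circ E_0\circ\Bigl(\prod_\sigma g_\sigma\Bigr)^{-1}.\]
The right-hand factor takes $P^\sigma$ onto $(P^\flat)^\sigma\subset(\Omega')^\sigma$, where $E_0=e_\sigma$. This gives (c). The maps $g_\sigma$ are supported in $\bar D\times[-2,2]$ and the maps $\bar g_\sigma$ in $O$, all away from the boundary. So (a) and (b) persist.

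Let $\bar\beta:\bar D\to\Sigma_2$ be the map induced by $\beta$. We define
\[ \Phi=(\bar\beta\times\mathrm{id})\circ E^{-1}\circ q\quad\text{on }C,\qquad \Phi=\pi\quad\text{elsewhere}.\]
By (a), the two formulas agree on $\partial Q\times[-N,N]$. All the factors are positive, so $\Phi$ is positive and satisfies (i). Outside $C$, properties (ii) and (iii) are immediate. Inside $C$ they follow from (c), because the preimage of $P$ under $\pr\circ(\bar\beta\times\mathrm{id})$ is exactly $\bigcup_\sigma P^\sigma$. Finally, $q^{-1}(O)\subset NP$, so (iv) follows from (b).
\end{proof}

\subsection{Construction of a UQR map}

Fix $n\geq3$ and let $\Pi=\Delta\times[0,1]^{n-3}$, so that $\Pi=\Delta$ if $n=3$. Let $\Gamma$ be the orientation-preserving subgroup of the group generated by the reflections in the facets of $\Pi$. Then $\Sigma=\R^{n-1}/\Gamma$ is the double of $\Pi$, a PL $(n-1)$-sphere with a flat polyhedral metric. Let $R$ be the reflection of $\Sigma$ which exchanges the two copies of $\Pi$. It fixes the image of every mirror of the reflection group. As $W^+\subset\Gamma$, there is a natural map $\Sigma_2\times\R^{n-3}\to\Sigma$. We denote its product with the identity in $t$ by square brackets.

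Attach PL balls $B^\pm$ along $\Sigma\times\{\pm N\}$ to form the PL $n$-sphere
\[ M=B^-\cup(\Sigma\times[-N,N])\cup B^+ .\]
We identify each of $B^\pm$ with the Euclidean cube $[-1,1]^n$ by a PL homeomorphism, and use the product metric on the middle part. The sets
\[ H^+=(\Sigma\times[1,N])\cup B^+,\qquad H^-=(\Sigma\times[-N,-1])\cup B^-\]
are PL balls which contain $B^+$ and $B^-$ in their interiors.

We again write $\pr:\Sigma\times[-N,N]\to\Delta\times[-N,N]$ for the map which folds $\Sigma$ onto $\Pi$ and forgets the factor $[0,1]^{n-3}$. By the Tietze theorem, it extends continuously to $M$ with $\pr(B^\pm)\subset\Delta\times\{\pm N\}$. For $X\subset\Delta\times[-1,1]$ we write $\widehat X=\pr^{-1}(X)$.

We define $f:M\to M$ in the following way.

\begin{enumerate}
\item On one copy of $\Pi\times[-1,1]$, with points written as $(z,y)$ for $z\in\Delta\times[-1,1]$ and $y\in[0,1]^{n-3}$, set
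\[ f(z,y)=[\Phi(Nz),Ny]\in\Sigma\times[-N,N].\]
\item If $(z,y)$ lies over $\partial\Pi$, then either $Nz$ lies over a mirror of $W$ and $\Phi(Nz)=\pi(Nz)$, or $Ny$ has an integer coordinate. In both cases $f(z,y)$ is fixed by $R$. We can therefore extend $f$ to $\Sigma\times[-1,1]$ by $f\circ R=R\circ f$. The result is a positive PL map, and it restricts to positive maps $\partial H^\pm\to\partial B^\pm$.
\item Coning gives a positive extension $c:H^+\to B^+$. By (T3), there is a PL homeomorphism $v_1$ of $H^+$, fixing $\partial H^+$, which moves $B^+$ into the interior of a simplex on which $c$ is injective. Then $c\circ v_1$ embeds $B^+$ in its own interior. By (T3) again, there is a PL homeomorphism $v_2$ of $B^+$, fixing $\partial B^+$, such that $v_2\circ c\circ v_1(x)=x/2$ on $B^+=[-1,1]^n$. Set $f=v_2\circ c\circ v_1$ on $H^+$, and define $f$ on $H^-$ in the same way.
\end{enumerate}

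The map $f$ is positive and non-injective, and the centers of $B^\pm$ are attracting fixed points. Put $P_1=\bigcup_\sigma P_\sigma\subset P$ and $C_1=C/N$. By Proposition \ref{prop:cover},
\begin{equation}\label{eq:dyn}
f^{-1}(\widehat P)=\widehat{P_1},\qquad \pr\circ f=\psi_\sigma^{-1}\circ\pr\ \ \text{on }\widehat{P_\sigma},\qquad f(\widehat{C_1}\setminus\widehat P)\subset H^+\cup H^-.
\end{equation}

\begin{lemma}\label{lem:fuqr}
The map $f$ is bi-Lipschitz conjugate to a UQR map of $\overline{\R^n}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:cover}(i) and (ii), at almost every point of $\widehat{P_1}$ and of $(\Sigma\times[-1,1])\setminus\widehat{C_1}$ the map $f$ is locally a similarity with ratio $N$. On $B^\pm$ it is a similarity with ratio $\frac12$. Hence $f$ is conformal almost everywhere outside the union $\mathcal N$ of the three sets
\[ \widehat P\setminus\widehat{P_1},\qquad \widehat{C_1}\setminus\widehat P,\qquad (H^+\setminus B^+)\cup(H^-\setminus B^-).\]
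By \eqref{eq:dyn}, the first set is mapped into the complement of $\widehat P$, and this complement is forward invariant. The second set is mapped into the forward invariant set $H^+\cup H^-$. The third is mapped into the forward invariant set $B^+\cup B^-$. So an orbit visits each of the three sets at most once, and Lemma \ref{lem:uqr} applies.
\end{proof}

\subsection{The Julia set}

The assertions of Theorem \ref{thm:main} are invariant under bi-Lipschitz conjugacy, so we may verify them on $M$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:A} and \eqref{eq:dyn}, the set of points whose orbits never leave $\widehat P$ is $\widehat A$. By Lemma \ref{lem:disk}, $A\times[0,1]^{n-3}$ is an $(n-1)$-cell whose boundary is exactly the part lying over $\partial\Pi$. The set $\widehat A$ is the double of this cell along its boundary, so it is homeomorphic to $\Sph^{n-1}$. Its Hausdorff dimension is $\dim_HA+n-3$, which lies between $n-1$ and $n-1+\eta$ if $N$ is large.

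Let $U^\pm$ be the basins of the two attracting fixed points. They are open, disjoint and completely invariant, and $H^\pm\subset U^\pm$. Consider an orbit which has left $\widehat P$. As $\Sigma\times\{0\}\subset\widehat P$, it has $t\neq0$. As long as it stays in $(\Sigma\times[-1,1])\setminus\widehat{C_1}$, its $t$-coordinate is multiplied by $N$ at each step. If it enters $\widehat{C_1}$, then its next point lies in $H^+\cup H^-$ by \eqref{eq:dyn}. In either case it reaches $H^+\cup H^-$. Therefore
\[ M\setminus\widehat A=U^+\cup U^- .\]
By the Jordan--Brouwer theorem, $M\setminus\widehat A$ has exactly two components, and $\widehat A$ is their common boundary. These components must be $U^+$ and $U^-$. The iterates converge locally uniformly on each of them, to different limits, so they are not normal near any point of $\widehat A$. Hence $J(f)=\widehat A$. This proves (i) and (ii).

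To prove (iii), note that a path in $(\Delta\times[-1,1])\setminus A$ lifts to a path in $M\setminus J(f)$ from any point above its initial point, by keeping $y$ and the copy of $\Pi$ fixed. So Lemma \ref{lem:sides} gives $\widehat\mu\subset U^+$ and $\widehat Y\subset U^-$. Both $\mu$ and $Y$ are subsets of $P$. By \eqref{eq:dyn} and complete invariance, it follows that
\begin{equation}\label{eq:sides}
\widehat{\psi_u(\mu)}\subset U^+\qquad\text{and}\qquad\widehat{\psi_u(Y)}\subset U^-
\end{equation}
for every word $u$ in the chambers of $G$.

Now let $(z,y)\in J(f)$, in either copy of $\Pi\times[-1,1]$, and let a neighborhood of this point be given. Choose a word $u$ with $z\in P_u$, so long that $P_u\times\{y\}$ lies in the neighborhood. By \eqref{eq:sides}, the loop $\psi_u(\mu)\times\{y\}$ lies in $U^+$. Suppose that it bounds a singular disk in $U^+$. This disk misses $\widehat A$, and by \eqref{eq:sides} it misses every set $\widehat{\psi_{uw}(Y)}$. Applying $\psi_u^{-1}\circ\pr$ and using $\psi_u(A)\subset A$, we obtain a singular disk in $\R^3$, bounded by $\mu$, which misses $A$ and all the sets $\psi_w(Y)$. This contradicts Proposition \ref{prop:wild} and proves (iii).

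Finally, if $J(f)$ were locally flat at some point, then that point would have a neighborhood whose intersection with the Fatou set has two contractible components. This is ruled out by (iii).
\end{proof}

\end{document}
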